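\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Long-time LDP for damped stochastic NLS]{Large deviation principles for the long-time behaviour of damped stochastic nonlinear Schr\"odinger equations on $\R^d$}
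\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the full Donsker--Varadhan large deviation principle for the weakly damped nonlinear Schr\"odinger equation on $\R^d$ with additive white-in-time noise. It holds in every dimension, for every positive damping, and for all energy-subcritical defocusing and mass-subcritical focusing powers. The state space is $H^1$ with its norm topology, the bounds are uniform on bounded sets of initial data, and the rate function is the Donsker--Varadhan functional. The noise must act on all directions of some weighted Sobolev space, of arbitrarily high order. In place of smoothing and compact embeddings, we use a Yosida approximation of the nonlinear Duhamel term with a polynomial rate. The same estimate gives the small noise large deviation principle for the invariant measures, with no non-degeneracy condition.

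\medskip
\noindent\textit{Keywords}: Nonlinear Schr\"odinger equation, occupation measure, invariant measure, Yosida approximation, large deviation principle

\noindent\textit{Mathematics Subject Classification}: 35Q55, 35R60, 60F10, 60H15
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation (NLS) governs slowly modulated waves in optical fibres, in plasmas and on deep water. When the medium absorbs energy and also receives it from random sources, one adds a linear damping and a noise, and one expects a statistically steady regime at large times.

For additive noise, de Bouard and Debussche \cite{dBD} proved well-posedness in $H^1(\R^d)$, and invariant measures of the damped equation were constructed in \cite{Kim,EKZ}. Debussche and Odasso \cite{DO} obtained polynomial mixing on a bounded interval. On the whole space, uniqueness of the invariant measure and polynomial mixing were shown for large damping in \cite{BFZ,NS}. Nersesyan and Pan \cite{NP} recently allowed arbitrary damping on the line; see also \cite{LLS} for the three-dimensional cubic equation with degenerate noise. These works describe typical behaviour.

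A large deviation principle (LDP) measures how unlikely an atypical regime is. An LDP of Donsker--Varadhan type \cite{DV} does this for a noise of fixed strength observed over a long time. It gives, for instance, the exponential rate of the probability that a wave spends an abnormal fraction of its time at high amplitude.

Our aim is to prove such a principle for
\begin{equation}\label{SNLS}
\dd u=\big[\ii\Delta u-\gamma u-\ii\lambda|u|^{2\sigma}u+f\big]\dd t+\sqrt\varepsilon\,\Phi\,\dd W,\qquad u(0)=u_0\in H^1(\R^d),
\end{equation}
that is, an LDP as $T\to\infty$ for the occupation measures
\[
L_T=\frac1T\int_0^T\delta_{u(t)}\,\dd t .
\]
Here $\gamma>0$ is arbitrary, $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing), $f$ is a deterministic force, and $W$ is a cylindrical Wiener process. The intensity $\varepsilon$ is fixed in the main theorem and tends to zero in a second one.

For parabolic equations, the Donsker--Varadhan LDP has been studied extensively \cite{Gou,JNPS,Ner,WHZ}. Much less is known without smoothing, and Chen and Xiang \cite[Section 1.2]{CX} describe that case as largely open. For the white-forced wave equation in a bounded domain, Martirosyan and Nersesyan \cite{MN} proved a local LDP: the lower bound is restricted to a class of equilibrium states, and the data must be smoother than the energy space. A local result for coloured noise is in \cite{CLXZ}. The closest work on the NLS is \cite{CX}, which treats the circle, a bounded noise, and data in the compact support of the invariant measure. We know of no Donsker--Varadhan LDP, even a local one, for a white-forced NLS or for a nonlinear dispersive equation on an unbounded domain. Theorem \ref{main} gives the full principle for \eqref{SNLS} and identifies the rate function.

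Small noise LDPs for the NLS on finite time intervals are proved in \cite{Gau05,ZLZ,RMM}, and exit times are estimated in \cite{Gau08}. For invariant measures, see Martirosyan \cite{Mar} on the wave equation, and Chen, Shirikyan and Xiang \cite{CSX} on dispersive equations on the circle with random kicks. Theorem \ref{second} treats white noise on $\R^d$.

The first difficulty is compactness. The energy controls only bounded sets of $H^1(\R^d)$, and the flow improves neither regularity nor decay. We take our choice of regularizing operator from Zhu, Liu and Zhai \cite{ZLZ}. To avoid compact embeddings, they replace the integrand of a Duhamel term by its Yosida approximation, with an error uniform over all controls of bounded cost, and then discretize time. In their argument the state is frozen and no rate is needed. We use similar devices for the nonlinear term, uniformly over bounded and spatially localized sets of states, and obtain a polynomial rate (Lemma \ref{yosida}). The gain comes from local smoothing, as in the work on attractors of Goubet \cite{Goub} and Tao \cite{Tao}. Exponential tightness follows.

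The second difficulty is the lower bound. Differences of solutions are damped only at the fixed rate $\gamma$, while the rare events in question may contain arbitrarily large excursions. We use the regularized nonlinear term as a feedback control. Because the rate is polynomial, the control has finite cost along any trajectory whose size grows at most like a small exponential. Outside an event of negligible probability on the large deviation scale, most times are starting points of such trajectories. We can therefore cut a block out of a rare event, transfer it to another initial datum, and repeat it. No mixing result is used.

The other tools are classical. Feedback combined with Girsanov's theorem comes from the coupling literature \cite{DO,GMR}. The repetition of blocks is the subadditive method \cite{BZ,DZ}, and the choice of starting times is a version of the lemma of Pliss \cite{Pl}. The identification of the rate function follows \cite{DV,DS}.

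Section \ref{s2} contains the hypotheses and the results, and Section \ref{s3} the deterministic estimates. In Section \ref{s4} we reduce the main theorem to two propositions, which are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} treats the small noise limit.

\section{Assumptions and statement of the main results}\label{s2}

Spaces of complex-valued functions on $\R^d$ are regarded as real spaces, and $\|\cdot\|_s$ is the norm of $L^s$. Put
\[
S_t=e^{\ii t\Delta},\quad U(t)=e^{-\gamma t}S_t,\quad F(u)=\lambda|u|^{2\sigma}u,\quad \Sigma^k=\{u\in H^k:|x|^ku\in L^2\}.
\]
The group $S_t$ is strongly continuous on $\Sigma^k$, and closed balls of $\Sigma^k$ are compact in $H^1$ if $k\ge2$. The process $W$ is cylindrical on a real separable Hilbert space $\cH$, with respect to a filtration $(\cF_t)$ satisfying the usual conditions. We take $\varepsilon\in(0,1]$.

The space $H^1$ always carries its norm topology. The set $\cP(H^1)$ of Borel probability measures carries the topology of weak convergence, given by the complete metric
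\[
\varrho(\pi,\pi')=\sup\{|\langle g,\pi\rangle-\langle g,\pi'\rangle|:\ |g|\le1,\ \mathrm{Lip}(g)\le1\}.
\]

\begin{assumption}\label{A1}
Either $\lambda=1$ and $0<\sigma<\frac2{d-2}$ (any $\sigma>0$ if $d\le2$), or $\lambda=-1$ and $0<\sigma<\frac2d$. The operator $\Phi:\cH\to\Sigma^1$ is Hilbert--Schmidt, and $f\in\Phi(\cH)$.
\end{assumption}

\begin{assumption}\label{A2}
There is an integer $k\ge2$ such that $\Sigma^k\subset\Phi(\cH)$.
\end{assumption}

By the closed graph theorem, Assumption \ref{A2} provides a bounded right inverse $\Phi^{-1}:\Sigma^k\to\cH$. When this assumption is not made, we set $k=2$.

\begin{remark}
An example is $\Phi=(-\Delta+|x|^2)^{-s}$ on $\cH=L^2$, for any $s>(d+1)/2$. Thus the noise may have any finite order of smoothness and decay. Assumption \ref{A2} does not place us in the classical strong Feller setting: already for the linear equation, the laws of $u(t)$ for $u_0\in\Sigma^1$ and for $u_0\notin\Sigma^1$ are mutually singular. It does exclude noise on finitely many modes, which \cite{CX,NP} allow in their settings. We do not prove Theorem \ref{main} for such noise.
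\end{remark}

Let $r=2\sigma+2$, with conjugate exponent $r'$, and
\[
\theta=d\Big(\frac12-\frac1r\Big)\in(0,1),\qquad \kappa=\frac{1-\theta}2 .
\]
For $j=0,1$ define
\[
X^j(s,t)=C([s,t];H^j)\cap L^2(s,t;W^{j,r}),\qquad \cN^j(s,t)=L^2(s,t;W^{j,r'}).
\]
An intersection carries the sum of the norms, and the interval is omitted when it is $(0,1)$.

The next result is from \cite{dBD}; see \cite{EKZ,BFZ} for the damped equation. The force $f$ is handled by Girsanov's theorem.

\begin{proposition}\label{wp}
Under Assumption \ref{A1}, for each $u_0\in H^1$ equation \eqref{SNLS} has a unique global mild solution with paths in $X^1(0,T)$ for all $T$. The solutions form a Markov family $(u,\PP_{u_0})$. It\^o's formula holds for $\|u\|_2^2$ and for
$H(u)=\frac12\|\nabla u\|_2^2+\frac\lambda r\|u\|_r^r$,
and the term $\ii\Delta u-\ii F(u)$ contributes to neither.
\end{proposition}

Let $P_t$ be the Markov semigroup. For $g\in C_b(H^1)$, we write $g\in D(\cL)$ if there is $\cL g\in C_b(H^1)$ with $P_tg-g=\int_0^tP_s\cL g\,\dd s$ pointwise. The Donsker--Varadhan functional is
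\[
I_{DV}(\pi)=\sup\Big\{-\int\frac{\cL g}{g}\,\dd\pi:\ g\in D(\cL),\ \inf g>0\Big\}.
\]

\begin{definition}
A good rate function on a Polish space is a function $I$ with values in $[0,\infty]$ and compact sublevel sets. Probability measures $Q_j$ satisfy the LDP with speed $a_j\to\infty$ and rate function $I$ if, for all closed $\mathcal C$ and open $\mathcal O$,
\[
\limsup_j a_j^{-1}\log Q_j(\mathcal C)\le-\inf_{\mathcal C}I,\qquad
\liminf_j a_j^{-1}\log Q_j(\mathcal O)\ge-\inf_{\mathcal O}I .
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, with $d\ge1$, $\gamma>0$ and $\varepsilon$ fixed. Then $I_{DV}$ is a convex good rate function on $\cP(H^1)$, and its zeros are exactly the invariant measures. For every nonempty bounded $B\subset H^1$, every closed $\mathcal C\subset\cP(H^1)$ and every open $\mathcal O\subset\cP(H^1)$,
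\begin{align*}
\limsup_{T\to\infty}\frac1T\log\sup_{z\in B}\PP_z(L_T\in\mathcal C)&\le-\inf_{\mathcal C}I_{DV},\\
\liminf_{T\to\infty}\frac1T\log\inf_{z\in B}\PP_z(L_T\in\mathcal O)&\ge-\inf_{\mathcal O}I_{DV}.
\end{align*}
\end{theorem}

For $z\in H^1$ and $h\in L^2(0,\infty;\cH)$, with norm $\|h\|$, let $u^{z,h}$ solve the skeleton equation
\begin{equation}\label{skel}
\partial_tu=\ii\Delta u-\gamma u-\ii F(u)+\Phi h,\qquad u(0)=z.
\end{equation}
It exists locally in $X^1$ by Kato's argument \cite{Kato,Caz}, and globally by \eqref{Gskel} below. Let $\cK_M$ be the closure in $H^1$ of $\{u^{0,h}(T):T\ge0,\ \frac12\|h\|^2\le M\}$. The quasipotential is $\mathcal V(z)=\inf\{M:z\in\cK_M\}$, with $\inf\emptyset=\infty$.

\begin{theorem}\label{second}
Let Assumption \ref{A1} hold with $f=0$. For each $\varepsilon$ let $\pi_\varepsilon$ be any invariant probability measure of \eqref{SNLS}. As $\varepsilon\to0$, the measures $\pi_\varepsilon$ satisfy the LDP on $H^1$ with speed $\varepsilon^{-1}$ and good rate function $\mathcal V$.
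\end{theorem}

\section{Deterministic equation}\label{s3}

Constants $C,c>0$ depend only on $d,\sigma,\lambda,\gamma,\Phi,f,k$ unless stated otherwise. For $Z\ge2$ we shorten a bound $CZ^C$ to $Z^C$. Put
\[
\cD g(t)=\int_0^tU(t-s)g(s)\,\dd s,\qquad Y=\{\Gamma\in X^1\cap C([0,1];\Sigma^1):\Gamma(0)=0\}.
\]
We study, for $\Gamma\in Y$,
\begin{equation}\label{det}
u=U(\cdot)u_0+\Gamma-\ii\cD F(u)\quad\text{on }[0,1].
\end{equation}

Recall that $\|S_tg\|_r\le|t|^{-\theta}\|g\|_{r'}$. The Strichartz estimates for the admissible pair $(2/\theta,r)$ \cite{Caz} and H\"older's inequality give, for $\ell\le1$ and $j=0,1$,
\begin{equation}\label{str}
\|U(\cdot)z\|_{X^j}\le C\|z\|_{H^j},\qquad \|\cD g\|_{X^j(0,\ell)}\le C\ell^\kappa\|g\|_{\cN^j(0,\ell)}.
\end{equation}
The first bound shows that $\cD:L^1(0,1;H^1)\to X^1$ is bounded. With $\alpha=\min\{1,2\sigma\}$, H\"older's inequality gives, on $\R^d$ or on any open subset,
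\begin{align}
\|F(u)-F(v)\|_{r'}&\le C(\|u\|_r+\|v\|_r)^{2\sigma}\|u-v\|_r,\label{F0}\\
\|F(u)\|_{W^{1,r'}}&\le C\|u\|_r^{2\sigma}\|u\|_{W^{1,r}},\label{F1}\\
\|\nabla(F(u)-F(v))\|_{r'}&\le C\|v\|_r^{2\sigma}\|\nabla(u-v)\|_r\label{F2}\\
&\quad+C(\|u\|_r+\|v\|_r)^{2\sigma-\alpha}\|u-v\|_r^\alpha\|\nabla u\|_r.\nonumber
\end{align}
For $R\ge1$ let $\varphi_R(x)=\min\{1,|x|/R\}$. The Gagliardo--Nirenberg inequality, applied to $u$ and to $\varphi_Ru$, gives
\begin{equation}\label{GN}
\|u\|_r\le C\|u\|_2^{1-\theta}\|u\|_{H^1}^\theta,\qquad
\|u\|_{L^r(|x|>R)}\le C\|\varphi_Ru\|_2^{1-\theta}\|u\|_{H^1}^\theta .
\end{equation}

\begin{lemma}\label{basic}
Let $u\in X^1$ solve \eqref{det}, with $\sup_t\|u(t)\|_{H^1}+\|\Gamma\|_Y\le Z$ and $Z\ge2$.
\begin{enumerate}
\item $\|u\|_{X^1}\le Z^C$.
\item For each $\delta>0$ there is $\delta'=\delta'(Z,\delta)>0$ with the following property. If $v\in X^1$ solves \eqref{det} with data $(v_0,\Gamma')$ and $\|u_0-v_0\|_{H^1}+\|\Gamma-\Gamma'\|_{X^1}\le\delta'$, then $\|u-v\|_{X^1}\le\delta$.
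\item $\|\varphi_Ru(t)\|_2\le e^{-\gamma t}\|\varphi_Ru_0\|_2+Z^CR^{-\kappa}$ for $t\le1$ and $R\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $y=u-\Gamma$ solves $\partial_ty=(\ii\Delta-\gamma)y-\ii F(u)$. By \eqref{str} and \eqref{F1},
\[
\|y\|_{X^1(s,s+\ell)}\le CZ+C\ell^\kappa Z^{2\sigma}\big(\|y\|_{X^1(s,s+\ell)}+Z\big).
\]
Take $\ell=Z^{-C}$ so that the coefficient is at most $\frac12$, and sum over the intervals.

(2) Let $[0,t_*]$ be the largest interval on which $\|v(t)\|_{H^1}\le Z+1$. The same subdivision and \eqref{F0} give
\begin{equation}\label{lip}
\|u-v\|_{X^0(0,t_*)}\le C_Z\big(\|u_0-v_0\|_2+\|\Gamma-\Gamma'\|_{X^0}\big).
\end{equation}
By \eqref{GN}, $\|u-v\|_r\le C_Z\delta'^{\,1-\theta}$ on $[0,t_*]$. Repeating the argument with \eqref{F2} and (1), we get $\|u-v\|_{X^1(0,t_*)}\le C_Z(\delta'+\delta'^{\,\alpha(1-\theta)})$. For small $\delta'$ this forces $t_*=1$ and proves the claim.

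(3) We have $y\in C([0,1];H^1)\cap C^1([0,1];H^{-1})$, and $F(u)\bar u$ is real. Hence
\[
\frac{\dd}{\dd t}\|\varphi_Ry\|_2^2+2\gamma\|\varphi_Ry\|_2^2\le\frac4R\|y\|_2\|\nabla y\|_2+2\|u\|_r^{r-1}\|\varphi_R\Gamma\|_r .
\]
Since $\|\varphi_R\Gamma\|_2\le Z/R$, the right side is at most $CZ^rR^{-2\kappa}$ by \eqref{GN}. Integrate and use $u=y+\Gamma$.
\end{proof}

Estimate \eqref{lip} also gives uniqueness for \eqref{det} on any interval $[0,\tau]$. The rest of the paper depends on the next lemma.

\begin{lemma}\label{yosida}
There are $b>0$ and linear operators $\Pi_R$, $R\ge2$, such that for $j=0,1$ and $\tau\le1$,
\begin{align}
\|\Pi_Rg\|_{\Sigma^k}&\le R^b\|g\|_{r'},\label{Pi1}\\
\|\cD(1-\Pi_R)g\|_{X^j(0,\tau)}&\le R^{-1}\|g\|_{\cN^j(0,\tau)}+C\|g\|_{L^2(0,\tau;W^{j,r'}(|x|>R))}.\label{Pi2}
\end{align}
\end{lemma}

\begin{proof}
Extending $g$ by zero, we may take $\tau=1$. Let $\mu\ge R^{d+2}$ and $\omega=R^{d+2}/\mu$. The Yosida operator
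\[
J_\mu=\mu(\mu-\Delta)^{-1}=\int_0^\infty\mu e^{-\mu s}e^{s\Delta}\,\dd s
\]
is the convolution with a probability density whose second moment is $2d/\mu$. It commutes with $\nabla$ and $\cD$, and $1-J_\mu=-\mu^{-1}J_\mu\Delta$.

\textbf{Step 1 (A kernel bound).} Let $g_1,g_2\in C_c^\infty(\{|x|<2R\})$ and $0<|t|\le1$. Put
\[
A(t)=\big|\langle S_t(1-J_\mu)g_1,(1-J_\mu)g_2\rangle\big|=\mu^{-1}\big|\langle(1-J_\mu)J_\mu\Delta S_tg_1,g_2\rangle\big|.
\]
Differentiating the kernel $(4\pi\ii t)^{-d/2}e^{\ii|x-x'|^2/4t}$ gives
\[
|\Delta S_tg_1(x)|\le C|t|^{-d/2-2}(|x|+R)^2\|g_1\|_1 .
\]
By the moment bound, $(1-J_\mu)J_\mu\Delta S_tg_1$ obeys the same estimate. Since $\|g_i\|_1\le CR^{d/2}\|g_i\|_{r'}$, this and the dispersive estimate yield
\[
A(t)\le C\min\{|t|^{-\theta},\,\omega|t|^{-d/2-2}\}\|g_1\|_{r'}\|g_2\|_{r'}
\le C\omega^\nu|t|^{-\theta'}\|g_1\|_{r'}\|g_2\|_{r'}.
\]
Here $\nu\in(0,1)$ is fixed so small that $\theta'=(1-\nu)\theta+\nu(d/2+2)<1$.

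\textbf{Step 2 (Time discretization).} Let $g\in\cN^0$ vanish for $|x|\ge2R$, and put $y=\cD(1-J_\mu)g$. By density we may take $g$ smooth with compact support in $\{|x|<2R\}$. Expanding the square and using Step 1 and Young's inequality,
\[
\|y(t)\|_2^2\le C\omega^\nu\int_0^1\!\!\int_0^1|s-s'|^{-\theta'}\|g(s)\|_{r'}\|g(s')\|_{r'}\,\dd s\,\dd s'\le C\omega^\nu\|g\|_{\cN^0}^2 .
\]
Let $t_i=i/n$. On $[t_i,t_{i+1}]$ we have
\[
y(t)=U(t-t_i)y(t_i)+\int_{t_i}^tU(t-s)(1-J_\mu)g(s)\,\dd s .
\]
Apply \eqref{str} on each interval, square, and sum over $i$. This gives
\[
\|y\|_{L^2(0,1;L^r)}^2\le C(n\omega^\nu+n^{-2\kappa})\|g\|_{\cN^0}^2.
\]
With $n=\lceil\omega^{-\nu/2}\rceil$ we obtain
\begin{equation}\label{gain}
\|\cD(1-J_\mu)g\|_{X^0}\le C\omega^{\nu\kappa/2}\|g\|_{\cN^0}.
\end{equation}

\textbf{Step 3 (Choice of $\Pi_R$).} Fix $\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ on the unit ball. Put $\chi_R=\chi(\cdot/R)$ and $\Pi_Rg=J_\mu^{k+d}(\chi_Rg)$. Then
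\[
(1-\Pi_R)g=\sum_{i=0}^{k+d-1}J_\mu^i(1-J_\mu)(\chi_Rg)+(1-\chi_R)g .
\]
The operator $J_\mu$ is a contraction on $X^j$. Apply \eqref{gain} to $\chi_Rg$ and, if $j=1$, to its gradient. Apply \eqref{str} to the last term. This proves \eqref{Pi2} when $\mu$ is a large enough fixed power of $R$.

The kernel of $J_\mu^{k+d}$ is $\mu^{d/2}\psi(\sqrt\mu\,x)$, where $\hat\psi(\xi)=(1+|\xi|^2)^{-k-d}$, so $\psi\in\Sigma^k$. Minkowski's inequality gives $\|\Pi_Rg\|_{\Sigma^k}\le CR^k\mu^{k/2+d/4}\|\chi_Rg\|_1$, and \eqref{Pi1} follows.
\end{proof}

Fix $q_0\ge1$ with $2\sigma((1-\theta)q_0-\theta)\ge3$, and put
\begin{equation}\label{exps}
q=\max\Big\{\frac{q_0+1}\kappa,\,2\sigma+3\Big\},\qquad K=\max\{q_0,\,qb+2\sigma+2\},\qquad c_*=\frac\gamma{2K}.
\end{equation}

\begin{definition}
Let $Z\ge2$. A path $u$ is \emph{$Z$-regular} on $[0,\tau]$ if
\[
\|u\|_{X^1(0,\tau)}\le Z,\qquad \sup_{t\le\tau}\|\varphi_Ru(t)\|_2\le2Z^{-q_0},\qquad\text{where }R=Z^q.
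\]
When no interval is named, $\tau=1$.
\end{definition}

Suppose that $v$ and $v'$ satisfy these two bounds up to a fixed constant factor, with $L^\infty(0,\tau;H^1)$ allowed in place of $C([0,\tau];H^1)$. By \eqref{GN} and \eqref{exps},
\[
R^{-1}\|v(t)\|_r^{2\sigma}+\|v(t)\|_{L^r(|x|>R)}^{2\sigma}\le CZ^{-3},
\]
and likewise for $v'$. Hence \eqref{Pi2}, \eqref{F0} and \eqref{F1} give, on $[0,\tau]$,
\begin{align}
\|\cD(1-\Pi_R)F(v)\|_{X^1}&\le CZ^{-2},\label{small1}\\
\|\cD(1-\Pi_R)(F(v)-F(v'))\|_{X^0}&\le CZ^{-3}\|v-v'\|_{X^0}.\label{small0}
\end{align}
We draw two consequences: asymptotic compactness and stabilization.

\begin{lemma}\label{compact}
Let $Z\ge2$, let $l=\lceil3\gamma^{-1}\log Z\rceil$, and let $\mathcal G\subset Y$ be compact. There is a compact set $\cK\subset H^1$ with the following property. Suppose that for $n=0,\dots,l$ the path $u(n+\cdot)$ is $Z$-regular and solves \eqref{det} with datum $u(n)$ and some $\Gamma_n\in\mathcal G$. Then
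\[
\dist_{H^1}(u(t),\cK)\le CZ^{-2}\qquad\text{for }t\in[l,l+1],
\]
with $C$ independent of $Z$ and $\mathcal G$.
\end{lemma}

\begin{proof}
Let $R=Z^q$ and write $u(n+t)=U(t)u(n)+y_n(t)+e_n(t)$, where $y_n=\Gamma_n-\ii\cD\Pi_RF(u(n+\cdot))$. By \eqref{small1}, $\|e_n(t)\|_{H^1}\le CZ^{-2}$. By \eqref{Pi1}, $y_n(t)-\Gamma_n(t)$ lies in a ball of $\Sigma^k$ that depends only on $Z$. So all $y_n(t)$ lie in one compact set $\cK'\subset H^1$. Iteration gives
\[
u(l+t)=U(l+t)u(0)+\sum_{n<l}U(l-1-n+t)\big(y_n(1)+e_n(1)\big)+y_l(t)+e_l(t).
\]
The first term has norm at most $e^{-\gamma l}Z\le Z^{-2}$. Because of the damping, the terms $e_n$ contribute at most $CZ^{-2}$ in total. The rest lies in the sum of $l+1$ copies of the compact set $\{U(s)y:0\le s\le l,\ y\in\cK'\}$.
\end{proof}

\begin{lemma}\label{feedback}
Under Assumption \ref{A2} there is $Z_0$ with the following property. Let $Z\ge Z_0$, $R=Z^q$, and let $u$ be $Z$-regular on $[0,\tau]\subset[0,1]$. If $\|w_0\|_{H^1}\le3Z$ and $\|w_0\|_2\le Z^{-K}$, there are $w\in X^1(0,\tau)$ and $h\in L^2(0,\tau;\cH)$ such that, on $[0,\tau]$,
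\begin{gather}
w=U(\cdot)w_0-\ii\cD\big(F(u+w)-F(u)\big)+\cD\Phi h,\label{weq}\\
\|w-U(\cdot)w_0\|_{X^0}\le Z^{-1}\|w_0\|_2,\qquad \|w-U(\cdot)w_0\|_{X^1}\le Z^{-1},\label{wbd}
\end{gather}
and $\|h\|_{L^2(0,\tau;\cH)}\le Z^{-1}$. The restrictions of $w$ and $h$ to $[0,t]$ are measurable functions of $w_0$ and $u|_{[0,t]}$.
\end{lemma}

\begin{proof}
We use Kato's two-norm contraction \cite{Kato}. Let $\mathfrak B$ be the set of $w\in X^0(0,\tau)$ satisfying \eqref{wbd}, with $L^\infty(0,\tau;H^1)$ in place of $C([0,\tau];H^1)$. It is closed in $X^0(0,\tau)$ by weak lower semicontinuity. Define
\[
\Psi(w)=U(\cdot)w_0-\ii\cD(1-\Pi_R)\big(F(u+w)-F(u)\big).
\]
For $w\in\mathfrak B$ we have $\|w\|_{X^0}\le C\|w_0\|_2\le CZ^{-q_0}$, and the norm of $w$ in $L^\infty H^1\cap L^2W^{1,r}$ is at most $CZ$. So \eqref{small1} and \eqref{small0} apply to $u$ and to $u+w$. For $w,w'\in\mathfrak B$ they give
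\begin{gather*}
\|\Psi(w)-U(\cdot)w_0\|_{X^1}\le CZ^{-2},\qquad \|\Psi(w)-U(\cdot)w_0\|_{X^0}\le CZ^{-3}\|w_0\|_2,\\
\|\Psi(w)-\Psi(w')\|_{X^0}\le CZ^{-3}\|w-w'\|_{X^0}.
\end{gather*}
For large $Z_0$, the map $\Psi$ is therefore a contraction of $\mathfrak B$, and its fixed point lies in $X^1(0,\tau)$. The fixed point satisfies \eqref{weq} with
\[
h=\Phi^{-1}\big[\ii\Pi_R(F(u+w)-F(u))\big].
\]
By \eqref{Pi1} and \eqref{F0}, $\|h\|_{L^2(0,\tau;\cH)}\le CZ^{qb+2\sigma-K}\le CZ^{-2}\le Z^{-1}$. The last assertion holds for the Picard iterates starting from $U(\cdot)w_0$, hence for their limit.
\end{proof}

\section{Proof of the main result: Theorem \ref{main}}\label{s4}

We absorb $\sqrt\varepsilon$ into $\Phi$. Thus $\varepsilon=1$ in Sections \ref{s4}--\ref{s6}, except in Lemmas \ref{noise} and \ref{energy}. By Lemma \ref{noise} below, the solution satisfies \eqref{det} on each unit interval. Lemma \ref{basic}(2) then shows that its path depends continuously on $u_0$. Hence the process is Feller and strong Markov.

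We use the following compactness theorem for large deviations \cite[Lemma 3.3 and Theorem 3.7]{FK}. Let $Q_j$ be probability measures on a complete separable metric space, and let $a_j\to\infty$. Suppose that for all $M,\delta>0$ there is a compact set $\mathcal C$ with
\[
\limsup_ja_j^{-1}\log Q_j(\dist(\cdot,\mathcal C)>\delta)\le-M.
\]
Then a subsequence satisfies the LDP with speed $a_j$ and a good rate function.

Call a good rate function $I$ a \emph{limit rate function} if there are $T_j\to\infty$ and a bounded sequence $(z_j)$ in $H^1$ such that the laws of $L_{T_j}$ under $\PP_{z_j}$ satisfy the LDP with speed $T_j$ and rate function $I$. The theorem follows from two propositions, proved in Sections \ref{s5} and \ref{s6}.

\begin{proposition}\label{P1}
For all $M,\delta>0$ and every bounded $B\subset H^1$ there is a compact $\mathcal C\subset\cP(H^1)$ such that
\[
\limsup_{T\to\infty}\frac1T\log\sup_{z\in B}\PP_z\big(\varrho(L_T,\mathcal C)>\delta\big)\le-M .
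\]
\end{proposition}

\begin{proposition}\label{P2}
Let $I$ be a limit rate function. For all $\pi_1,\pi_2\in\cP(H^1)$, all $\delta>0$ and every bounded $B\subset H^1$,
\[
\liminf_{T\to\infty}\frac1T\log\inf_{z\in B}\PP_z\Big(\varrho\Big(L_T,\frac{\pi_1+\pi_2}2\Big)\le\delta\Big)\ge-\frac{I(\pi_1)+I(\pi_2)}2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1 (The LDP).} By Proposition \ref{P1}, every sequence $(T_j,z_j)$ with $T_j\to\infty$ and $(z_j)$ bounded has a subsequence with a limit rate function. Let $I,I'$ be two limit rate functions. Compare Proposition \ref{P2} with the upper bound for $I'$ on closed balls, and let $\delta\to0$. Lower semicontinuity gives
\[
I'\Big(\frac{\pi_1+\pi_2}2\Big)\le\frac{I(\pi_1)+I(\pi_2)}2 .
\]
Taking $\pi_1=\pi_2$ and exchanging $I$ and $I'$, we find $I=I'$. Then $I$ is midpoint convex and lower semicontinuous, hence convex. Now choose sequences $(T_j,z_j)$ that realize the $\limsup$ and the $\liminf$ in the theorem, and pass to subsequences. This proves both bounds with the rate function $I$.

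\textbf{Step 2 ($I=I_{DV}$).} By Varadhan's lemma, for $V\in C_b(H^1)$ the limit
\[
\Lambda(V)=\lim_{T\to\infty}\frac1T\log\E_z\exp\int_0^TV(u(t))\,\dd t
\]
exists uniformly on bounded sets and does not depend on $z$. Since $I$ is good and convex, duality \cite[Theorem 4.5.10]{DZ} gives
\begin{equation}\label{dual}
I(\pi)=\sup_{V\in C_b(H^1)}\big(\langle V,\pi\rangle-\Lambda(V)\big).
\end{equation}
If $g\in D(\cL)$ and $\inf g>0$, then $g(u(t))\exp(-\int_0^t(\cL g/g)(u)\,\dd s)$ is a martingale. So $\Lambda(-\cL g/g)=0$, and $I\ge I_{DV}$.

For the converse, adding constants to $V$ shows that it suffices to prove $\langle V,\pi\rangle\le I_{DV}(\pi)$ whenever $\Lambda(V)<0$. Take uniformly bounded continuous functions $V_n\le V$ such that $V_n(z)=V(z)$ for $\|z\|_{H^1}\le n$ and $V_n(z)\le-1$ for $\|z\|_{H^1}\ge n+1$. Fix $0<\eta<\min\{1,-\Lambda(V)\}$ and put $A_t=\exp\int_0^tV_n(u)\,\dd s$.

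Then $\E_zA_t\le C_ne^{-\eta t}$ on the closed ball of radius $n+1$. Until the process enters that ball we have $A_t\le e^{-t}$. The strong Markov property at the entrance time therefore extends the bound to all $z\in H^1$. Consequently
\[
g(z)=\int_0^\infty\E_zA_t\,\dd t
\]
is bounded and continuous, and $g\ge1/\sup|V_n|$. By the Markov property, $A_tg(u(t))+\int_0^tA_s\,\dd s$ is a martingale. Integrating $A_t^{-1}$ against it shows that $g(u(t))+\int_0^t(1+V_ng)(u)\,\dd s$ is a martingale. Thus $g\in D(\cL)$ and $-\cL g/g=V_n+1/g\ge V_n$. Hence $\langle V_n,\pi\rangle\le I_{DV}(\pi)$, and we let $n\to\infty$.

\textbf{Step 3 (Zeros).} Let $\pi$ be invariant, and let $g\in D(\cL)$ with $\inf g>0$. Jensen's inequality gives $\int\log(P_tg/g)\,\dd\pi\ge0$. Dividing by $t$ and letting $t\to0$, we get $\int\cL g/g\,\dd\pi\ge0$. So $I_{DV}(\pi)=0$.

Conversely, let $I_{DV}(\pi)=0$. Testing with $1+sg$ and letting $s\to0$ from both sides gives $\langle\cL g,\pi\rangle=0$ for all $g\in D(\cL)$. For $\psi\in C_b(H^1)$, the function $g=\int_0^tP_s\psi\,\dd s$ has $\cL g=P_t\psi-\psi$. So $\pi$ is invariant.
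\end{proof}

\section{Proof of Proposition \ref{P1}}\label{s5}

For integers $n\ge0$, the path $u(n+\cdot)$ solves \eqref{det} with datum $u(n)$ and
\[
\Gamma_n(t)=\cD f(t)+\sqrt\varepsilon\int_n^{n+t}U(n+t-s)\Phi\,\dd W(s).
\]
The $\Gamma_n$ are independent and identically distributed, and $\Gamma_n$ is independent of $\cF_n$.

\begin{lemma}\label{noise}
$\Gamma_n$ is a Gaussian random element of $Y$. Under Assumption \ref{A2}, the support of its law in $X^1$ contains $\cD g$ for every $g\in L^1(0,1;H^1)$.
\end{lemma}

\begin{proof}
Take $n=0$ and let $y(t)=U(t)\int_0^tU(-s)\Phi\,\dd W$. This process is continuous in $\Sigma^1$. Let $(e_i)$ be an orthonormal basis of $\cH$, and let $\partial$ be the identity or a first derivative. Gaussian moment bounds, Minkowski's inequality and \eqref{str} give
\[
\E\|\partial y(t)\|_r^2\le C\Big\|\sum_i\int_0^1|U(s)\partial\Phi e_i|^2\dd s\Big\|_{r/2}
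\le C\sum_i\|\Phi e_i\|_{H^1}^2 .
\]
So $y\in Y$ almost surely. Its Cameron--Martin space is $\{\cD\Phi h:h\in L^2(0,1;\cH)\}$, which contains $\cD f$. The support of the law of $\Gamma_0$ is the closure of this space \cite{Bog}. Under Assumption \ref{A2}, $\Phi(\cH)$ is dense in $H^1$, and the claim follows from the continuity of $\cD:L^1(0,1;H^1)\to X^1$.
\end{proof}

\begin{lemma}\label{energy}
There are $\beta,c_0,a>0$ and a continuous function $G\ge1$ on $H^1$, bounded on bounded sets, with $\|z\|_{H^1}^{2\beta}\le CG(z)$ and the following properties. For all $\varepsilon\in(0,1]$, $u_0\in H^1$ and $n\ge0$,
\begin{equation}\label{Grec}
G(u(n+t))\le e^{-c_0t}G(u(n))+C+\xi_n,\qquad0\le t\le1,
\end{equation}
where $\xi_n\ge0$ is $\cF_{n+1}$-measurable and $\E[e^{a\xi_n/\varepsilon}|\cF_n]\le2$. For the skeleton equation,
\begin{equation}\label{Gskel}
\sup_{t\ge0}G(u^{z,h}(t))\le G(z)+C(1+\|h\|^2).
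\end{equation}
\end{lemma}

\begin{proof}
Let $p=1$ if $\lambda=1$, and $p=1+\frac{2\sigma}{2-\sigma d}$ if $\lambda=-1$. In the second case, \eqref{GN} in its homogeneous form and Young's inequality give $\|u\|_r^r\le\frac12\|\nabla u\|_2^2+C\|u\|_2^{2p}$. Put $\cE(u)=H(u)+A(1+\|u\|_2^2)^p$. For large $A$ we have $\cE\ge1$, and $\cE$ is comparable to
\[
\|\nabla u\|_2^2+\|u\|_r^r+(1+\|u\|_2^2)^p .
\]
Moreover,
\[
\cE'(u)u=\|\nabla u\|_2^2+\lambda\|u\|_r^r+2Ap(1+\|u\|_2^2)^{p-1}\|u\|_2^2\ge c\,\cE(u)-C.
\]
Let $\beta=\min\{2/r,1/p\}$. As forms on $H^1$, the first two derivatives satisfy
\[
\|\cE'(u)\|+\|\cE''(u)\|\le C\big(\|\nabla u\|_2+\|u\|_r^{r-1}+(1+\|u\|_2^2)^{p-1/2}\big)\le C\cE(u)^{1-\beta/2}.
\]
By Proposition \ref{wp}, $\dd\cE\le(C-c\cE)\,\dd t+\sqrt\varepsilon\,\cE'(u)\Phi\,\dd W$. Set $G=\cE^\beta$. Since the power is concave, there is $c_0>0$ with
\[
\dd G\le(C-2c_0G)\,\dd t+\sqrt\varepsilon\,G'(u)\Phi\,\dd W,\qquad\|G'(u)\|^2\le CG(u).
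\]
Hence, for $t\le1$,
\[
e^{c_0t}G(u(n+t))\le G(u(n))+C+\mathfrak m_t-c_0\int_0^te^{c_0s}G(u(n+s))\,\dd s,
\]
where $\mathfrak m$ is a continuous local martingale starting from $0$ whose bracket is at most $C\varepsilon$ times the last integral. For small $a$, \eqref{Grec} therefore holds with $\xi_n=\sup_{t\le1}(\mathfrak m_t-a\varepsilon^{-1}\langle\mathfrak m\rangle_t)$. The exponential supermartingale inequality gives $\PP(\xi_n>s|\cF_n)\le e^{-2as/\varepsilon}$, and the moment bound follows.

For \eqref{skel}, the same computation gives
\[
\tfrac{\dd}{\dd t}G\le C-2c_0G+CG^{1/2}|h|_\cH\le C-c_0G+C|h|_\cH^2,
\]
which implies \eqref{Gskel}.
\end{proof}

\begin{lemma}\label{theta}
There is $C_1$ such that, for each $u_0$, there are random variables $\Theta_n\ge2$ satisfying, for all $n\ge0$ and $R\ge1$,
\begin{equation}\label{Th}
\|u\|_{X^1(n,n+1)}\le\Theta_n^{C_1},\qquad
\sup_{[n,n+1]}\|\varphi_Ru\|_2\le e^{-\gamma n}\|u_0\|_2+R^{-\kappa}\Theta_n^{C_1}.
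\end{equation}
For each $M>0$ there is $D>0$ such that the event $\Omega_T=\{\sum_{n\le T}\Theta_n\le DT\}$ satisfies $\PP_{u_0}(\Omega_T^c)\le e^{-MT}$ for large $T$, uniformly for $u_0$ in bounded sets.
\end{lemma}

\begin{proof}
Let $\zeta_n=2+C+\xi_n+\|\Gamma_n\|_Y$, with $C$ from \eqref{Grec}. For $c_1\in(0,c_0]$ put
\[
\Theta_n=e^{-c_1n}G(u_0)+\sum_{i=0}^ne^{-c_1(n-i)}\zeta_i .
\]
Iterating \eqref{Grec} gives $\sup_{[n,n+1]}G(u)\le e^{c_0}\Theta_n$. By Lemma \ref{basic}(1) and an iteration of Lemma \ref{basic}(3), there is $C'$, independent of $c_1$, such that $\|u\|_{X^1(n,n+1)}\le\Theta_n^{C'}$ and
\[
\sup_{[n,n+1]}\|\varphi_Ru\|_2\le e^{-\gamma n}\|u_0\|_2+e^\gamma R^{-\kappa}\sum_{i=0}^ne^{-\gamma(n-i)}\Theta_i^{C'}.
\]
Choose $c_1$ with $C'c_1\le\gamma/2$. Since $\Theta_i\le e^{c_1(n-i)}\Theta_n$, we obtain \eqref{Th}.

By Lemma \ref{energy}, Fernique's theorem and the Cauchy--Schwarz inequality, $\E[e^{a\zeta_n/2}|\cF_n]\le C$. Thus $\E\exp(\frac a2\sum_{n\le T}\zeta_n)\le C^{T+1}$. Also $\sum_{n\le T}\Theta_n\le C(G(u_0)+\sum_{n\le T}\zeta_n)$. Chebyshev's inequality completes the proof.
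\end{proof}

Since $q\kappa\ge q_0+1$, it follows from \eqref{Th} that
\begin{equation}\label{crit}
\Theta_n^{C_1}\le Z\ \text{ and }\ e^{-\gamma n}\|u_0\|_2\le Z^{-q_0}\quad\Longrightarrow\quad u(n+\cdot)\text{ is $Z$-regular}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
Take $D$ from Lemma \ref{theta}. Choose $Z$ so large that, with $l$ and $C$ from Lemma \ref{compact},
\[
CZ^{-2}\le\delta,\qquad(l+1)DZ^{-1/C_1}\le\delta .
\]
This is possible because $l$ grows like $\log Z$. Let $\eta=\delta/(l+1)$. On $\Omega_T$, at most $\eta T$ indices $n\le T$ have $\Theta_n^{C_1}>Z$.

For a compact $\mathcal G\subset Y$, the probability that more than $\eta T$ indices $n\le T$ have $\Gamma_n\notin\mathcal G$ is at most $2^{T+1}\PP(\Gamma_0\notin\mathcal G)^{\eta T}$. Choose $\mathcal G$ so that this is at most $e^{-MT}$ for $T\ge1$. Let $\cK$ be given by Lemma \ref{compact}.

Call $n$ exceptional if $\Gamma_n\notin\mathcal G$ or if the hypothesis of \eqref{crit} fails. Consider the indices $n\le T$ such that $n<l$ or one of $n-l,\dots,n$ is exceptional. Outside an event of probability $2e^{-MT}$, their number is at most $2\delta T+O(1)\le3\delta T$ for large $T$, uniformly for $u_0\in B$. For all other $n\le T$, Lemma \ref{compact} gives $\dist(u(t),\cK)\le\delta$ on $[n,n+1]$.

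Moving each $u(t)$ measurably to a nearest point of $\cK$, we get $\varrho(L_T,\cP(\cK))\le7\delta$. The set $\cP(\cK)$ is compact and $\delta$ is arbitrary, so the proposition follows.
\end{proof}

\section{Proof of Proposition \ref{P2}}\label{s6}

We first show that any state can be reached approximately. We then show that an approximation of fixed accuracy suffices to reproduce an event of arbitrary duration.

\begin{lemma}\label{irred}
Let $B\subset H^1$ be bounded, $z\in H^1$ and $\delta>0$. For every large enough integer $n$,
\[
\inf_{y\in B}\PP_y(\|u(n)-z\|_{H^1}\le\delta)>0 .
\]
\end{lemma}

\begin{proof}
We may assume $z\in C_c^\infty$. The path $t\mapsto tz$ solves \eqref{det} with datum $0$ and $\Gamma=\cD g$, where
\[
g(t)=z-t(\ii\Delta-\gamma)z+\ii F(tz)\in C([0,1];H^1).
\]
By Lemmas \ref{basic}(2) and \ref{noise}, there is $\delta_1>0$ such that $\PP_y(\|u(1)-z\|_{H^1}\le\delta)$ has a positive lower bound for $\|y\|_{H^1}\le2\delta_1$.

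The unforced solutions $v=u^{y,0}$, $y\in B$, are bounded in $H^1$ by \eqref{Gskel}, and $\|v(t)\|_2=e^{-\gamma t}\|y\|_2$. So $\|v(t)\|_r\to0$ uniformly, by \eqref{GN}. The identity
\[
\tfrac{\dd}{\dd t}H(v)=-2\gamma H(v)-\gamma\lambda(1-\tfrac2r)\|v\|_r^r
\]
then shows that $v(t)\to0$ in $H^1$, uniformly on $B$.

Take $n$ with $\|v(n-1)\|_{H^1}\le\delta_1$ for all $y\in B$. Applying Lemma \ref{basic}(2) $n-1$ times, we find $\delta_2>0$ such that $\|u(n-1)\|_{H^1}\le2\delta_1$ whenever $u_0\in B$ and $\max_{i<n-1}\|\Gamma_i\|_{X^1}<\delta_2$. This last event has positive probability by Lemma \ref{noise} and independence. The Markov property completes the proof.
\end{proof}

Put $Z_n=Ze^{c_*n}$. For an integer $N\ge1$, call $u$ \emph{$Z$-tame on $[0,N]$} if $u(n+\cdot)$ is $Z_n$-regular for $0\le n<N$. This is a Borel condition on the path in $C([0,N];H^1)$.

\begin{lemma}\label{transfer}
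Let $Z$ be large enough, $\|y-z\|_{H^1}\le3Z$ and $\|y-z\|_2\le Z^{-K}$. For all $N\ge1$, $\pi\in\cP(H^1)$, $\delta>0$ and $\eta\in(0,1]$,
\begin{multline*}
\PP_y\big(\varrho(L_N,\pi)\le\delta+CZ/N,\ \|u(N)\|_{H^1}\le4Z\big)\\
\ge e^{-1/\eta}\,\PP_z\big(u\text{ is $Z$-tame on }[0,N],\ \varrho(L_N,\pi)\le\delta,\ \|u(N)\|_{H^1}\le Z\big)^{1+\eta}.
\end{multline*}
\end{lemma}

\begin{proof}
We take $Z$ above the threshold of Lemma \ref{feedback}, and so large that $e^{-\gamma}+Z^{-1}\le e^{-\gamma/2}$ and $\sum_nZ_n^{-2}\le1$. Let $u$ start from $z$. Let $\tau$ be the infimum of the times $t<N$ such that, with $n=\lfloor t\rfloor$, the path $u(n+\cdot)$ is not $Z_n$-regular on $[0,t-n]$. Put $\tau=N$ if there is no such time. This is a stopping time, and $\tau=N$ if $u$ is $Z$-tame.

Starting from $w(0)=y-z$, apply Lemma \ref{feedback} with parameter $Z_n$ successively on the intervals $[n,(n+1)\wedge\tau]$, $n<\tau$. Its hypotheses hold because, for $n\le\tau$,
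\begin{equation}\label{ind}
\|w(n)\|_2\le Z_n^{-K},\qquad\|w(n)\|_{H^1}\le3Ze^{-c_*n}.
\end{equation}
Indeed, if \eqref{ind} holds at $n$ and $n+1\le\tau$, then \eqref{wbd} and $Kc_*=\gamma/2$ give
\begin{align*}
\|w(n+1)\|_2&\le(e^{-\gamma}+Z^{-1})Z_n^{-K}\le Z_{n+1}^{-K},\\
\|w(n+1)\|_{H^1}&\le(3Ze^{-\gamma}+Z^{-1})e^{-c_*n}\le3Ze^{-c_*(n+1)}.
\end{align*}
Set $h=0$ after $\tau$. Then $h$ is progressively measurable, $\|h\|\le1$, and $\int_0^\tau\|w\|_{H^1}\dd t\le CZ$.

By Girsanov's theorem, $W'=W+\int_0^\cdot h\,\dd s$ is a cylindrical Wiener process under an equivalent probability $\PP'$, with
\[
\frac{\dd\PP}{\dd\PP'}=\exp\Big(\int_0^N\langle h,\dd W'\rangle-\frac12\|h\|^2\Big).
\]
Since $\|h\|\le1$, this density has norm at most $e^{(s-1)/2}$ in $L^s(\PP')$ for $s>1$. H\"older's inequality with $s=1+1/\eta$ gives, for every event $E$,
\begin{equation}\label{gir}
\PP(E)^{1+\eta}\le e^{1/\eta}\,\PP'(E).
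\end{equation}

Let $v$ solve \eqref{SNLS} with datum $y$ and noise $W'$. Its law under $\PP'$ is $\PP_y$. By \eqref{weq} and uniqueness for \eqref{det}, $v=u+w$ on $[0,\tau]$. Let $E$ be the event on the right side of the lemma. On $E$ we have $\tau=N$ and $\|v(N)\|_{H^1}\le4Z$, and the occupation measures of $u$ and $v$ on $[0,N]$ are at distance at most $CZ/N$. Now apply \eqref{gir}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $(T_j,z_j)$ be a sequence associated with $I$. We may assume that $I(\pi_1)$ and $I(\pi_2)$ are finite. Fix $0<\eta<\min\{\frac14,\frac\delta9\}$. Take $D$ from Lemma \ref{theta} with $M=I(\pi_1)+I(\pi_2)+2$. Let $\pi$ be $\pi_1$ or $\pi_2$, and write $T=T_j$. The lower bound for $I$ and Lemma \ref{theta} give, for large $j$,
\begin{equation}\label{start}
\PP_{z_j}\big(\{\varrho(L_T,\pi)<\eta\}\cap\Omega_T\big)\ge e^{-T(I(\pi)+\eta)}.
\end{equation}

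\textbf{Step 1 (Good times).} Call an integer $m\in[0,T]$ good if
\[
\Theta_n^{C_1}\le Ze^{c_*(n-m)}\quad\text{for all integers }n\in[m,T].
\]
If $m$ is not good, some $n\in[m,T]$ has $\Theta_n^{C_1}>Z$ and $n-m\le C_1c_*^{-1}\log\Theta_n$. On $\Omega_T$, the number of such $m$ is therefore at most
\[
\sum_{n\le T}\big(1+C_1c_*^{-1}\log\Theta_n\big)\mathbf 1_{\{\Theta_n^{C_1}>Z\}}
\le CZ^{-1/(2C_1)}\sum_{n\le T}\Theta_n\le CDZ^{-1/(2C_1)}T .
\]
Fix $Z$, independent of $j$, such that this is at most $\eta T/2$, Lemma \ref{transfer} applies, and $B\subset B_*:=\{\|y\|_{H^1}\le4Z\}$. For large $T$, on $\Omega_T$ there are good integers $m\in[\eta T,2\eta T]$ and $m'\in[(1-\eta)T,T]$.

\textbf{Step 2 (Extraction of a block).} Fix $R$ with $R^{-\kappa}Z\le Z^{-K}/16$, and put
\[
\mathcal A=\{z:\ \|z\|_{H^1}\le Z,\ \|\varphi_Rz\|_2\le Z^{-K}/8\}.
\]
Take $j$ so large that $e^{-\gamma\eta T}\|z_j\|_2\le Z^{-K}/16$. Let $m,m'$ be as in Step 1, and put $N=m'-m\ge(1-3\eta)T$. By \eqref{Th}, $u(m)\in\mathcal A$ and $\|u(m')\|_{H^1}\le Z$. For $0\le n<N$ we have
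\[
\Theta_{m+n}^{C_1}\le Z_n,\qquad e^{-\gamma(m+n)}\|z_j\|_2\le Z_n^{-K}\le Z_n^{-q_0}.
\]
So $u(m+\cdot)$ is $Z$-tame on $[0,N]$, by \eqref{crit}. The occupation measure of $u$ on $[m,m']$ is within $2(1-N/T)\le6\eta$ of $L_T$.

There are at most $(T+1)^2$ pairs $(m,m')$. By \eqref{start}, there is one deterministic pair for which these properties of the path and $\varrho(L_T,\pi)<\eta$ hold with probability at least $(T+1)^{-2}e^{-T(I(\pi)+\eta)}$. For large $j$, the Markov property at that time $m$ gives $z\in\mathcal A$ such that
\begin{equation}\label{block}
\PP_z\big(u\text{ is $Z$-tame on }[0,N],\ \varrho(L_N,\pi)\le7\eta,\ \|u(N)\|_{H^1}\le Z\big)\ge e^{-T(I(\pi)+2\eta)}.
\end{equation}

\textbf{Step 3 (Entering the block).} By Rellich's theorem on $\{|x|<R\}$, there is a finite set $\mathcal A'\subset\mathcal A$ such that each element of $\mathcal A$ is within $Z^{-K}/4$ of $\mathcal A'$ in $L^2(|x|<R)$. It is then within $Z^{-K}/2$ of $\mathcal A'$ in $L^2(\R^d)$. Apply Lemma \ref{irred} to each point of $\mathcal A'$, with accuracy $Z^{-K}/2$. This gives an integer $n_0$ and $p_0>0$, both independent of $j$, such that
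\[
\PP_y\big(\|u(n_0)-z\|_2\le Z^{-K},\ \|u(n_0)-z\|_{H^1}\le3Z\big)\ge p_0\qquad(y\in B_*,\ z\in\mathcal A).
\]
Let $S=n_0+N$, and take $j$ so large that $(CZ+2n_0)/N\le\eta$. The Markov property, Lemma \ref{transfer} and \eqref{block} give
\[
\inf_{y\in B_*}\PP_y\big(\varrho(L_S,\pi)\le8\eta,\ u(S)\in B_*\big)\ge p_0e^{-1/\eta}e^{-(1+\eta)T(I(\pi)+2\eta)}.
\]
We now fix $j$ so large that the right side is at least $e^{-SI_\eta(\pi)}$, where
\[
I_\eta(\pi)=\frac{(1+\eta)(I(\pi)+3\eta)}{1-3\eta}.
\]

\textbf{Step 4 (Repetition).} Let $S^{(1)},S^{(2)}$ be the block lengths obtained for $\pi_1,\pi_2$, and let $\bar S=2S^{(1)}S^{(2)}$. Run $S^{(2)}$ blocks of the first kind and then $S^{(1)}$ blocks of the second. Each kind occupies half of the time $\bar S$. The metric $\varrho$ comes from a norm, so the resulting occupation measure is within $8\eta$ of $\frac12(\pi_1+\pi_2)$.

Now let $T$ be any large time, and repeat this pattern $\lfloor T/\bar S\rfloor$ times. The remaining time changes $L_T$ by at most $2\bar S/T\le\eta$. By the Markov property,
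\[
\inf_{y\in B_*}\PP_y\Big(\varrho\Big(L_T,\frac{\pi_1+\pi_2}2\Big)\le9\eta\Big)\ge\exp\Big(-T\,\frac{I_\eta(\pi_1)+I_\eta(\pi_2)}2\Big).
\]
Since $B\subset B_*$ and $9\eta<\delta$, we conclude by letting $T\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{s7}

Here $f=0$ and Assumption \ref{A2} is not used. Let $\mathcal W_M=\{h:\frac12\|h\|^2\le M\}$ and $\Gamma_n^h=\cD\Phi h(n+\cdot)$. Delaying $h$ only delays $u^{0,h}$. So in the definition of $\cK_M$, the time $T$ may be taken to be any large enough integer. In Steps 1 and 2, constants may depend on $M$ and on a bounded set $B\subset H^1$.

\textbf{Step 1 (Compactness).} We claim that $u^{z_j,h_j}(T_j)$ is relatively compact in $H^1$ whenever $z_j\in B$, $h_j\in\mathcal W_M$, and the integers $T_j$ tend to infinity.

All $\Gamma_n^{h_j}$ lie in one ball of the Cameron--Martin space from Lemma \ref{noise}, and such a ball is compact in $Y$ \cite{Bog}. By \eqref{Gskel} and Lemma \ref{basic}, the solutions satisfy
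\[
\|u\|_{X^1(n,n+1)}\le C,\qquad\sup_{[n,n+1]}\|\varphi_Ru\|_2\le C(e^{-\gamma n}+R^{-\kappa}).
\]
So for each large $Z$, the paths $u(n+\cdot)$ are $Z$-regular for $n\ge n(Z)$. By Lemma \ref{compact}, all but finitely many terms of the sequence are within $CZ^{-2}$ of a compact set. This proves the claim.

In particular each $\cK_M$ is compact. Since $\{\mathcal V\le M\}=\bigcap_{M'>M}\cK_{M'}$, the function $\mathcal V$ is a good rate function.

\textbf{Step 2 (Loss of memory).} We claim that, as $T\to\infty$ through the integers,
\begin{equation}\label{forget}
\sup_{z\in B}\sup_{h\in\mathcal W_M}\|u^{z,h}(T)-u^{0,h}(T)\|_{H^1}\to0 .
\end{equation}
By Step 1 it suffices to prove this in $L^2$. Both solutions satisfy
\[
\|u(t)\|_2\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}|h(s)|_\cH\,\dd s,
\]
so $\sum_n\sup_{[n,n+1]}\|u\|_2^2\le C$. Given $\eta>0$, it follows from \eqref{GN} that both have $L^r$ norm at most $\eta$ on $[n,n+1]$, except for at most $C_\eta$ values of $n$.

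Let $w$ be their difference. For a non-exceptional $n$, \eqref{str} and \eqref{F0} give
\[
\|w(n+\cdot)-U(\cdot)w(n)\|_{X^0}\le C\eta^{2\sigma}\|w(n+\cdot)\|_{X^0}.
\]
For a small fixed $\eta$ this implies $\|w(n+1)\|_2\le e^{-\gamma/2}\|w(n)\|_2$. For an exceptional $n$, \eqref{lip} gives $\|w(n+1)\|_2\le C\|w(n)\|_2$. Hence $\|w(T)\|_2\le Ce^{-\gamma T/2}$, which proves \eqref{forget}.

\textbf{Step 3 (Tails of $\pi_\varepsilon$).} By \eqref{Grec},
\[
G(u(n))\le e^{-c_0n}G(u_0)+C+\Xi_n,\qquad\Xi_n=\sum_{i<n}e^{-c_0(n-1-i)}\xi_i .
\]
With $a'=a(1-e^{-c_0})$, Jensen's inequality gives $\E e^{a'\Xi_n/\varepsilon}\le2$. Let $u_0$ have law $\pi_\varepsilon$ and let $n\to\infty$. We obtain $\pi_\varepsilon(G>C+1+s)\le2e^{-a's/\varepsilon}$ for $s>0$. So for each $M>0$ there is a ball $B\subset H^1$ with $\pi_\varepsilon(B^c)\le2e^{-M/\varepsilon}$ for all $\varepsilon$.

\textbf{Step 4 (The two bounds).} Fix $M,\delta>0$ and take $B$ from Step 3. Let $T$ be an integer for which the supremum in \eqref{forget} is at most $\delta$. Applying Lemma \ref{basic}(2) $T$ times, we find $\delta'>0$ such that, for $u_0\in B$ and $h\in\mathcal W_M$,
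\begin{equation}\label{shadow}
\max_{n<T}\|\Gamma_n-\Gamma_n^h\|_{X^1}<\delta'\quad\Longrightarrow\quad\|u(T)-u^{0,h}(T)\|_{H^1}\le2\delta .
\end{equation}
By Schilder's theorem for Gaussian measures \cite[Section 3.4]{DS}, $(\Gamma_n)_{n<T}$ satisfies the LDP in $(X^1)^T$ with speed $\varepsilon^{-1}$. The rate at a point is the least value of $\frac12\|h\|^2$ for which that point equals $(\Gamma_n^h)_{n<T}$. Invariance of $\pi_\varepsilon$, Step 3 and \eqref{shadow} therefore give
\begin{align*}
\limsup_{\varepsilon\to0}\varepsilon\log\pi_\varepsilon\big(\dist(\cdot,\cK_M)>2\delta\big)&\le-M,\\
\liminf_{\varepsilon\to0}\varepsilon\log\pi_\varepsilon\big(\|\cdot-u^{0,h}(T)\|_{H^1}\le2\delta\big)&\ge-M\qquad(h\in\mathcal W_M).
\end{align*}

A closed set on which $\inf\mathcal V>M$ is at positive distance from the compact set $\cK_M$. So the first inequality gives the upper bound. An open set on which $\inf\mathcal V<M$ contains a point $u^{0,h}(T)$ with $h\in\mathcal W_M$, and the same point is reached at every large integer time by delaying $h$. So the second inequality gives the lower bound. \qed

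\end{document}
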